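# 3D wedge filling beyond the breather mode: a fluctuation-induced first-order transition

Claude

*Autonomous unpublished manuscript*

PACS 68.08.Bc (Wetting); 05.70.Np (Interface and surface thermodynamics)

**Abstract.** Filling of a 3D wedge is studied in an interfacial model that retains all the capillary waves of the meniscus and the wandering of its two contact lines. Using transfer-matrix analysis along and across the wedge, we prove that the transition is first-order for short-ranged forces, and for binding potentials decaying as $l^{-p}$ with any $p>2$. This holds for every strength of the short-ranged potential at the wedge bottom. The mean height, roughness and correlation length all stay finite, so the critical and tricritical transitions of breather-mode theory are pre-empted. A Gaussian calculation traces the effect to a universal Casimir attraction between the contact lines and estimates where the random-bond exponents cease to apply.

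---

The fluctuation theory of 3D wedge filling rests on a reduction of the interface to one collective coordinate, the breather mode [1,2]. Within this description Romero-Enrique and Parry [3] found both critical and tricritical filling, and showed that their exponents match those of 2D complete and critical wetting with random-bond (RB) disorder. The theory has since been extended to long-ranged forces [4] and compared favourably with Ising simulations [5,6]. Modes other than the breather have received less attention. Tilt and torsion were discussed in Ref. [2], and Bednorz and Napiórkowski [7] computed the short-distance correlations due to transverse capillary waves in a Gaussian approximation. Neither study found a change in the critical behaviour. First-order filling has been attributed to a barrier in the binding potential [1], to strong pinning at the wedge bottom [3,4], or to an acute opening angle [8].

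Here we dispense with the one-dimensional reduction and determine the order of the transition rigorously for a two-dimensional meniscus. It is first-order throughout the range $p>2$. This includes the whole fluctuation-dominated regime $p>4$ and part of the regime thought to be mean-field-like. Forces mediated by capillary waves are well known for particles trapped at interfaces [9], but to our knowledge their effect on filling has not been recognised.

Consider a shallow wedge of tilt angle $\alpha$ at bulk coexistence, with $x$ running across the wedge and $y$ along it, and set $k_BT=1$. The wedge fills when the contact angle $\theta$ falls to $\alpha$ [10,11]. Breather-mode theory assigns to the midpoint height $l(y)$ the energy

$$
\mathcal H_W=\int dy\left\{\frac{\Sigma l}{\alpha}\Big(\frac{dl}{dy}\Big)^2+\frac{\Sigma(\theta^2-\alpha^2)\,l}{\alpha}+\Delta V_W(l)\right\},\tag{1}
$$

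where $\Sigma$ is the surface tension. Take $\Delta V_W$ to be a contact potential of strength $u$. For $u\le u_c$ the mean height $l_W$ and roughness $\xi_\perp$ then diverge as $(\theta-\alpha)^{-1/4}$, and the correlation length $\xi_y$ as $(\theta-\alpha)^{-3/4}$. For $\theta=\alpha$ and $u\downarrow u_c$ one finds $l_W\sim(u-u_c)^{-1}$ and $\xi_y\sim(u-u_c)^{-3}$ [3].

We return instead to the capillary-wave Hamiltonian [11] from which Eq. (1) is derived. As a short-distance cutoff we make $y$ discrete, and we choose units in which the spacing and $\Sigma$ equal 1. Let $\phi_y(x)\ge0$ be the thickness of liquid in excess of the thin film on a planar wall. Then

$$
\mathcal H=\sum_y\left\{\int dx\Big[\tfrac12(\partial_x\phi_y)^2+\tfrac12(\phi_{y+1}-\phi_y)^2\Big]+\mathcal W(\phi_y)\right\},\tag{2}
$$

$$
\mathcal W(\phi)=\int dx\,W(\phi(x))+U(\phi(0))-2\alpha\phi(0).
$$

The potential $U$ at the wedge bottom is any bounded function of finite range. The binding potential $W$ is bounded, is measured from its minimum, and satisfies

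$$
W\ge W(0)=0,\qquad W(l)=\sigma+O(l^{-p})\ \ (l\to\infty),\qquad p>2.\tag{3}
$$

The standard short-ranged potential $\sigma(1-e^{-l})^2$ is an example.

We keep one simplification of the breather picture: the thin film outside the meniscus does not fluctuate. Each cross-section $\phi$ is therefore positive between two freely moving contact points and zero outside them. Precisely, the first term in Eq. (2) stands for the following measure $m$. The midpoint height $\phi(0)$ has Lebesgue measure on $(0,\infty)$, and the two halves of $\phi$ are independent Brownian paths started from it and stopped on reaching 0. The transfer operator on $L^2(m)$ has kernel

$$
T(\phi,\phi')=\exp\Big[-\tfrac12\mathcal W(\phi)-\tfrac12\|\phi-\phi'\|^2-\tfrac12\mathcal W(\phi')\Big].\tag{4}
$$

The ordering ambiguity of Eq. (1) does not arise. The free energy per unit length is $-\ln\lambda$, with $\lambda=\|T\|$. The probability distribution function (PDF) $P_W$ is that of $\phi(0)$ under $\psi_0^2\,dm$, where $\psi_0$ is the normalised leading eigenfunction. The correlation length is $\xi_y=1/\ln(\lambda/\lambda_1)$, where $\lambda_1$ is the next eigenvalue. An unbound interface has free energy $\sigma+2/\pi$ per unit area, so Young's equation reads

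$$
\tfrac12\theta^2=\sigma+2/\pi .\tag{5}
$$

**Theorem.** *For every such $W$ and $U$:*

*(a) If $0<\alpha<\theta$, then $T$ is compact and $\lambda$ is a simple eigenvalue. If $\alpha>\theta$, then $\lambda=\infty$: the wedge is filled.*

*(b) There are $C,\gamma>0$ such that, for all $\theta/2\le\alpha<\theta$ and all $l>0$,*

$$
\int_l^\infty P_W(l')\,dl'\le C\exp(-l^{\gamma}).\tag{6}
$$

*In particular $l_W$ and $\xi_\perp$ remain bounded as $\alpha\uparrow\theta$.*

*(c) At $\alpha=\theta$, $\lambda$ is finite and is an isolated simple eigenvalue. The length $\xi_y$ remains bounded as $\alpha\uparrow\theta$.*

The idea of the proof is as follows. We show that $T$ has, up to logarithms, at most one low-lying state per unit height. If a large height $l$ carried appreciable weight, the midline would have to fluctuate like a free interface over distances much longer than $l$. Such fluctuations carry more information along the wedge than $l$ states can transmit. This last step is motivated by finite-entanglement scaling in critical chains [12]. We also use Agmon's localisation identity [13] and Gaussian domination [14].

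Below, $C$ and $c$ are positive constants that depend only on $W$ and $U$. Constants with a subscript $Y$ may also depend on $Y$ and on the other fixed parameters.

We begin with the transfer matrix along the wedge. Suppose $\lambda<\infty$ and put $\hat T=T/\lambda$. Let $M_Y$ be the unnormalised measure $\prod_y\hat T(\phi_y,\phi_{y+1})\,dm(\phi_y)$ on a ring of $Y$ cross-sections, and let $G_Y(A)=M_Y(\phi_0\in A)$. An interval will stand for the set of cross-sections whose midpoint height lies in it.

The Gaussian factor in Eq. (4) is the average of $e^{i\langle\eta,\phi-\phi'\rangle}$ over a white noise $\eta$. Hence

$$
\hat T=QQ^*,\qquad Q(\phi,\eta)=\lambda^{-1/2}e^{-\mathcal W(\phi)/2+i\langle\eta,\phi\rangle},\qquad\|Q\|=1 .
$$

It follows that $G_Y(A)=\mathrm{Tr}\,1_A\hat T^Y1_A$ is non-increasing in $Y$, and is at least $\int_A\psi_0^2\,dm$ when $\psi_0$ exists. Since $\lambda$ increases with $\alpha$, we have for $\alpha\ge\theta/2$

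$$
G_Y(A)\le G_1(A)=\lambda^{-1}\!\int_Ae^{-\mathcal W}dm,\qquad G_1([0,l])\le Cl\,e^{2\alpha l}.\tag{7}
$$

Next we integrate across the wedge. Write $z_y=\phi_y(0)$ and $\bar z=Y^{-1}\sum_y z_y$. Under $M_Y$ the vector $z$ has density $\lambda^{-Y}\Psi(z)^2\exp[2\alpha Y\bar z-\sum_y U(z_y)]$, where

$$
\Psi(z)=\Big\langle\exp\Big(-\int_0^\infty dx\sum_y\big[\tfrac12(\phi_{y+1}-\phi_y)^2+W(\phi_y)\big]\Big)\Big\rangle\in(0,1]
$$

is an average over stopped Brownian paths started from $z$.

Let $\omega$ be the square root of minus the lattice Laplacian on the ring. Its eigenvalues are $\omega_q=2|\sin(q/2)|$, and $\frac12\mathrm{tr}\,\omega=\cot(\pi/2Y)$. Define

$$
K=-\tfrac12\nabla^2+\tfrac12|\omega z|^2-\tfrac12\mathrm{tr}\,\omega=\tfrac12(-\nabla+\omega z)\cdot(\nabla+\omega z),\qquad D=\sum_y\frac{\partial}{\partial z_y}.\tag{8}
$$

The operator $K$ commutes with $D$, and $K\ge-D^2/2Y\ge0$. By the Feynman–Kac formula, $\Psi$ is continuous and locally $H^2$ where all $z_y>0$, and there it solves

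$$
\big(K+\tfrac12Y\theta_Y^2+V\big)\Psi=0,\qquad V=\sum_y[W(z_y)-\sigma],\qquad \tfrac12\theta_Y^2=\sigma+\frac1Y\cot\frac{\pi}{2Y}.\tag{9}
$$

Note that $0<\theta^2-\theta_Y^2\le C/Y^2$.

Part (a) follows from the decay of $\Psi$ at fixed $Y$. Let $d=\max z-\min z$. During $0\le x\le1$, either some path moves by $d/4$, or the gradient energy stays above $d^2/8Y$. Therefore $\Psi\le C_Ye^{-c_Yd^2}$.

Take $0<a<\theta_Y$ and choose $z_*$ so that $|V|\le Y(\theta_Y^2-a^2)/4$ when $\min z>z_*$. In that region $(1+Be^{-z\cdot\omega z/2})e^{-aY\bar z}$ is a supersolution of Eq. (9) if $B$ is large. Outside the region, the Gaussian bound already gives $\Psi\le C_Ye^{-aY\bar z}$. The total potential in Eq. (9) is non-negative and Brownian motion leaves the region almost surely, so the maximum principle extends this bound to all $z$.

Given $\alpha<\theta$, choose $Y=2^j$ with $\theta_Y>\alpha$. The ring partition function is then finite, so $T^{Y/2}$ is Hilbert–Schmidt and the symmetric operator $T$ is compact. Its kernel is strictly positive, so $\lambda$ is simple and $\psi_0>0$.

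For a lower bound, let $g$ be the Dirichlet ground state of $K$ in a large ball of the relative coordinates $z_y-\bar z$. Its eigenvalue tends to zero as the ball grows. Since $\theta>\theta_Y$, the function $ge^{-\theta Y\bar z}$ is a subsolution in the corresponding tube at large $\bar z$, and $\Psi\ge c_Yge^{-\theta Y\bar z}$ there. If $\alpha>\theta$ and $\lambda<\infty$, this gives $G_Y([0,l])\ge c_Ye^{2(\alpha-\theta)Yl}$ for large $l$. That contradicts Eq. (7) once $Y>\alpha/(\alpha-\theta)$, which proves (a).

From now on $\theta/2\le\alpha<\theta$. We first show that a high meniscus on a short ring is nearly level. Call $z$ *flat* if $\min z\ge0.95\max z$. We claim that

$$
M_Y(\max z\ge l,\ z\text{ not flat})\le Ce^{-l}\qquad\text{for } l\ge Y^{4/5}.\tag{10}
$$

By summing over dyadic ranges, it suffices to treat $l\le\max z\le2l$. Let $\tilde\phi$ be the average of $\phi(x)$ over $0\le x\le\sqrt l$. By Eq. (7) and the Brownian maximal inequality, cross-sections with $\phi(0)\le2l$ and $|\tilde\phi-\phi(0)|>l/80$ have weight at most $Cl\,e^{4\theta l-cl^{3/2}}$. If the ring contains none of these, two of its averages $\tilde\phi$ differ by more than $l/40$.

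To bound this event, let $T_h(\phi,\phi')=e^{h(\tilde\phi-\tilde\phi')}\hat T(\phi,\phi')$. Completing the square gives $T_h=e^{h^2/2\sqrt l}\,Q\,\mathcal U Q^*$, where $\mathcal U$ is multiplication by a phase depending on $\eta$. With $A=[0,2l]$ and $h>0$,

$$
M_Y\big(\phi_0\in A,\ \tilde\phi_0-\tilde\phi_j>l/40\big)\le e^{-hl/40}\,\mathrm{Tr}\,1_AT_h^j\hat T^{Y-j}1_A\le e^{-hl/40+Yh^2/2\sqrt l}\,G_1(A).
$$

At the best $h$ the exponent is $-l^{5/2}/3200Y\le-l^{5/4}/3200$. This outweighs both $G_1(A)$ and the $Y^2$ choices of sites, and Eq. (10) follows.

We can now localise Eq. (9) away from the walls. Fix $\kappa$ with $\max(4/5,2/p)<\kappa<1$, and take $Y$ large. Put $\Phi=\lambda^{-Y/2}e^{\alpha Y\bar z}\Psi$, so that $\Phi^2$ is the density of $z$ beyond the range of $U$. Then

$$
\mathcal L\Phi=0,\qquad\mathcal L=K+\alpha D+\delta+V,\qquad\delta=\tfrac12Y(\theta_Y^2-\alpha^2)\ge-C/Y .
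$$

For $F$ of compact support in the positive orthant, integration by parts gives Agmon's identity

$$
\langle F\Phi,(K+\delta+V)F\Phi\rangle=\int\big(\alpha F\,DF+\tfrac12|\nabla F|^2\big)\Phi^2 .\tag{11}
$$

In particular $\|\nabla(F\Phi)\|^2\le C\int(YF^2+|\nabla F|^2)\Phi^2$.

Let $\chi=\prod_y\chi_0(z_y/\bar z)$, where $0\le\chi_0\le1$ is smooth, equals 1 on $[0.9,1.1]$ and vanishes outside $[0.8,1.2]$. The error

$$
\mathcal E=\mathcal L(\chi\Phi)=\alpha(D\chi)\Phi-\nabla\chi\cdot\nabla\Phi-\tfrac12(\nabla^2\chi)\Phi
$$

is supported strictly inside the non-flat set. On each dyadic range of $\bar z$, apply the gradient bound with a cutoff $F$ that equals 1 on this support. Choose $F$ to vanish on flat configurations and when $\min z<0.7\bar z$. All derivatives of the cutoffs are bounded by powers of $Y$, so Eq. (10) gives

$$
\|\mathcal E\|_{L^2(\bar z\ge l)}\le Ce^{-l/5}\qquad\text{for } l\ge Y^\kappa.\tag{12}
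$$

For $f$ of compact support in $[Y^\kappa,\infty)$ write $\Phi_f=f(\bar z)\chi\Phi$. On its support $|V|\le CY^{1-\kappa p}\le C/Y$; this is where $p>2$ is needed. Direct calculation gives

$$
\mathcal L\Phi_f=\alpha\Phi_{f'}-\frac1YD\Phi_{f'}+\frac1{2Y}\Phi_{f''}+f\mathcal E .\tag{13}
$$

Taking the scalar product with $\Phi_f$, we obtain

$$
0\le\langle\Phi_f,K\Phi_f\rangle\le\frac{C_0}{Y}\|\Phi_f\|^2+\alpha\langle\Phi_f,\Phi_{f'}\rangle+\frac1{2Y}\|\Phi_{f'}\|^2+Y\|f\mathcal E\|^2,\tag{14}
$$

with $C_0$ a constant. This extends to Lipschitz $f$ by approximation.

The first consequence of Eq. (14) is the count of states,

$$
G_Y([0,Y])\le Y(\ln Y)^C\qquad\text{for large }Y.\tag{15}
$$

To prove it, let $l_1=\lceil Y^\kappa\rceil$. Take $f$ to be $e^{-h}$ times a ramp that rises linearly from 0 at $l_1$ to 1 at $2l_1$. Here $h(0)=0$, $h'=4(C_0+1)/(\theta Y)$ on $[0,2Y]$, and $h'=2\theta$ beyond. By Eq. (7) this decay is fast enough for Eq. (14) to apply.

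For $\bar z>2l_1$ we have $C_0f^2/Y+\alpha ff'+f'^2/2Y\le-f^2/Y$. On the ramp the same expression is at most $C/l_1$. Hence

$$
\frac1Y\int_{2l_1\le\bar z\le2Y}\chi^2\Phi^2\le\frac C{l_1}\int_{l_1\le\bar z\le2l_1}\chi^2\Phi^2+C .
$$

The left integral includes every flat configuration with $3l_1\le z_0\le Y$. The right integral is at most $G_Y([0,3l_1])\le G_{3l_1}([0,3l_1])$. Together with Eq. (10), this shows that $a(Y)=G_Y([0,Y])/Y$ obeys $a(Y)\le Ca(3l_1)+C$. After $O(\ln\ln Y)$ iterations the argument is bounded and Eq. (7) applies. This gives Eq. (15).

To prove (b), fix $\varepsilon>0$ with $(1+3\varepsilon)\kappa<1$. The exponent $\gamma\in(0,\varepsilon)$ will be chosen later. For a large integer $l$ set

$$
r=5l,\quad R=\lceil l^{1+\varepsilon}\rceil,\quad N=\lceil l^{2\varepsilon}\rceil,\quad Y=N(R+r),\quad k=\lceil l^\gamma\rceil .
$$

Let $f(\bar z)=f_0(\bar z/l)^k$, where $0\le f_0\le1$ is smooth, equals 1 on $[1/2,3]$ and vanishes outside $[1/4,4]$. Put $\mathcal N=\|\Phi_f\|^2$. By Eq. (10),

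$$
\int_l^{2l}P_W\le G_Y([l,2l])\le\mathcal N+Ce^{-l}.
$$

It is therefore enough to show that $\mathcal N<e^{-k}$ for all $l$ above a threshold independent of $\alpha$. We assume $\mathcal N\ge e^{-k}$ and derive a contradiction.

By Eq. (15), the integral of $\chi^2\Phi^2$ over the support of $f$ is at most $G_r([0,r])\le e^k$. Hölder's inequality then gives $\int f_0^{2k-4}\chi^2\Phi^2\le e^4\mathcal N$, so that

$$
\|\Phi_{f'}\|^2\le C(k/l)^2\mathcal N,\qquad\|\Phi_{f''}\|^2\le C(k/l)^4\mathcal N .
$$

Apply Eq. (14) to $f$ and to $f'$. The terms in $\mathcal E$ are negligible by Eq. (12), and we find

$$
\langle\Phi_f,K\Phi_f\rangle\le C(k/l)\mathcal N,\qquad\|D\Phi_{f'}\|^2\le CY(k/l)^3\mathcal N .
$$

Now take the scalar product of Eq. (13) with $D\Phi_f$. Since $D$ is antisymmetric and commutes with $K$, the term $K+\delta$ drops out. What remains gives $\|D\Phi_f\|^2\le C(k/l)^2\mathcal N$.

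Let $\mu=\mathcal N^{-1}f^2\chi^2M_Y$. This probability measure is invariant under rotations of the ring, and its $z$-density is $\rho=\Phi_f^2/\mathcal N$. Write $\mathbb E$ for its averages and define $s=\nabla\ln\rho+2\omega z$, which would vanish for a free interface. By Eq. (8), $\mathbb E|s|^2=8\langle\Phi_f,K\Phi_f\rangle/\mathcal N$. Our estimates thus become

$$
\mathbb E\,s_y^2\le\frac{Ck}{lY},\qquad\mathbb E\,(D\ln\rho)^2\le\frac{Ck^2}{l^2}.\tag{16}
$$

Place on the ring $N$ blocks $B_i$ of $R+1$ consecutive cross-sections, separated by gaps of $r$ steps. The block $B_1$ occupies the sites $-R,\dots,0$, and $B_2$ the sites $r,\dots,r+R$. Let

$$
I=S(B_1)+S(B_2)-S(B_1,B_2)
$$

be their mutual information under $\mu$, where $S$ is entropy relative to products of $m$. We shall obtain incompatible upper and lower bounds on $I$.

For the upper bound, note that all midpoint heights are below $r$ under $\mu$, and restrict $\hat T$ accordingly. Let $q(B)$ be the product of the $R$ kernels inside a block and $t$ the $r$-step kernel across a gap. The joint density of the blocks is at most $\mathcal N^{-1}\prod q\,t$. The restricted measure $m$ is finite and the kernels are bounded, so all the entropies and averages below are finite. The density bound and the chain rule give

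$$
\ln\mathcal N-N\,\mathbb E(\ln q+\ln t)\le S(B_1,\dots,B_N)\le NS(B_1)-(N-1)I .\tag{17}
$$

Let $\pi$ be the density of a single cross-section and $S(\phi)$ its entropy. Two applications of Jensen's inequality give

$$
S(B_1)+\mathbb E\ln q-S(\phi)\le\ln\langle\sqrt\pi,\hat T^R\sqrt\pi\rangle\le0,
$$

$$
2\,\mathbb E\ln t+S(\phi_0,\phi_r)\le\ln\mathrm{Tr}\,t^2 .
$$

Also $S(\phi_0,\phi_r)\ge2S(\phi)-I$, because $\phi_0$ belongs to $B_1$ and $\phi_r$ to $B_2$. Substituting in Eq. (17), we find

$$
(N-2)I\le N\ln\mathrm{Tr}\,t^2+2k .
$$

Since $\mathrm{Tr}\,t^2\le G_{2r}([0,r])\le G_r([0,r])$ and $k/N\to0$, Eq. (15) yields

$$
I\le\ln l+C\ln\ln l .\tag{18}
$$

For the lower bound we use the linear observables $X_w=\sum_yw(y)(z_{y+1}-z_y)$. Let $v_w$ be the vector of zero mean for which $2v_w\cdot\omega z=X_w$. Its Fourier transform obeys $|\hat v_w(q)|\le\frac12\sum_y|w(y)|$, and

$$
v_w\cdot\nabla\ln\rho=-X_w+v_w\cdot s,\qquad v_w\cdot\nabla X_{w'}=\Gamma(w,w')\equiv\tfrac12\,w\cdot\omega w' .
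$$

If $\sum_y|w(y)|\le CR$, rotation invariance and Eq. (16) give

$$
\mathbb E(v_w\cdot s)^2\le\max_q|\hat v_w(q)|^2\;\mathbb E s_y^2\le\frac{CR^2k}{lY}\le Cl^{\gamma-\varepsilon}\to0 .
$$

Integration by parts gives $\mathbb EX_wX_{w'}=\Gamma(w,w')+\mathbb E[X_{w'}\,v_w\cdot s]$. In particular $\mathbb EX_w^2\le2\Gamma(w,w)+o(1)$. When $\Gamma(w,w)$ and $\Gamma(w',w')$ are bounded, it follows that

$$
\mathbb EX_wX_{w'}=\Gamma(w,w')+o(1),\qquad\mathbb E(v_w\cdot\nabla\ln\rho)^2=\Gamma(w,w)+o(1),\tag{19}
$$

with uniform errors. For $w$ the indicator of $[0,r)$ we have $\Gamma(w,w)\le Y^{-1}\sum_{q\ne0}2/\omega_q$, so $\mathbb E(z_r-z_0)^2\le C\ln l$.

Fix a smooth bump $w_*\ge0$ supported in $(1,2)$ and a large number $b$. For $1\le j\le n=\lfloor\ln(R/2r)/\ln b\rfloor$ define the mirror-image pairs

$$
w_j(y)=w_*\Big(\frac{-y}{b^jr}\Big),\qquad w_j'(y)=w_*\Big(\frac{y-r}{b^jr}\Big).
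$$

The corresponding observables $X_j$ and $X_j'$ belong to $B_1$ and $B_2$ respectively. Since $\|\omega w\|$ equals the norm of the lattice gradient of $w$,

$$
|\Gamma(w_i,w_j)|\le\tfrac12\|w_i\|\,\|\omega w_j\|\le Cb^{-(j-i)/2}\qquad(i\le j).
$$

The kernel of $\omega$ is the periodisation of $-1/[\pi(y^2-1/4)]$, which is negative for $y\neq0$. The supports of $w_j$ and $w_j'$ are disjoint and lie within $5b^jr$ of each other, so $|\Gamma(w_j,w_j')|\ge c$. By Cauchy–Schwarz, also $\Gamma(w_j,w_j)=\Gamma(w_j',w_j')\ge c$.

Rescale each pair so that $\Gamma(w_j,w_j)=1$. Then $|\Gamma(w_j,w_j')|\ge c_0$ for some $c_0\in(0,1)$ independent of $b$. The $n\times n$ matrix $\Gamma_{ij}=\Gamma(w_i,w_j)$ satisfies $\ln\det\Gamma\ge-Cnb^{-1/2}$.

We now use Stam's inequality [15]. For a compactly supported density $P$ on $\mathbb R^d$ with finite $J_i=\int(\partial_iP)^2/P$, it states that the differential entropy is at least $\frac12\sum_i\ln(2\pi e/J_i)$.

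Apply this to $(z_0,X_1,\dots,X_n)$, in the linear coordinates dual to the displacements $(1,\dots,1),v_{w_1},\dots,v_{w_n}$. A uniform shift raises $z_0$ and leaves every $X_j$ unchanged, so the Jacobian is $\det\Gamma$. Taking a marginal cannot increase the $J_i$, which are therefore bounded by Eqs. (16) and (19). This gives

$$
S(z_0,X)\ge\ln(l/k)-C+n\Big[\tfrac12\ln(2\pi e)-Cb^{-1/2}-o(1)\Big],
$$

and the same bound holds for $S(z_r,X')$. On the other hand, subadditivity and the Gaussian maximum-entropy bound give

$$
\begin{aligned}
S(z_0,X,z_r,X')&\le S(z_0)+S(z_r-z_0)+\sum_jS(X_j,X_j')\\
&\le\ln l+C\ln\ln l+n\Big[\ln(2\pi e)+\tfrac12\ln(1-c_0^2)+o(1)\Big].
\end{aligned}
$$

The mutual information between $(z_0,X)$ and $(z_r,X')$ cannot exceed $I$. Fix $b$ so large that the gain $-\frac12\ln(1-c_0^2)$ exceeds the loss $2Cb^{-1/2}$. Since $n\sim\varepsilon\ln l/\ln b$, we obtain

$$
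I\ge(1+c\varepsilon-2\gamma)\ln l-C\ln\ln l ,\tag{20}
$$

with $c$ independent of $\gamma$. For $\gamma<c\varepsilon/2$ this contradicts Eq. (18) at large $l$, uniformly in $\alpha$. Thus $\mathcal N<e^{-k}$. Summing over dyadic intervals gives Eq. (6) and proves (b).

It remains to prove (c). We now display the dependence on $\alpha$ and write $z=\phi(0)$. Using the leading eigenfunction $\psi_\alpha$ as a trial state for $T_{\theta/2}$, Jensen's inequality gives $\lambda(\theta/2)\ge\lambda(\alpha)e^{-\theta l_W}$. By (b), $\lambda(\alpha)$ has a finite limit as $\alpha\uparrow\theta$. By monotone convergence this limit is $\lambda(\theta)$.

We have $T_\alpha=e^{-(\theta-\alpha)z}\,T_\theta\,e^{-(\theta-\alpha)z}$, and $1_{[0,l]}T_\theta$ is Hilbert–Schmidt by Eq. (7). Together with Eq. (6), this implies that a subsequence of the $\psi_\alpha$ converges in norm. The limit is an eigenfunction of $T_\theta$ with eigenvalue $\lambda(\theta)$. It is positive and unique because the kernel is positive.

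The same conclusion holds for the operator $T_\theta'$ obtained by replacing $U$ with $U+1_{[0,1]}$. Using its positive eigenfunction as a trial state for $T_\theta$ shows that $\|T_\theta'\|<\|T_\theta\|$. The difference $T_\theta-T_\theta'$ is compact, so by Weyl's theorem the two operators have the same essential spectrum. Hence $\lambda(\theta)$ is isolated. By the min–max principle, $\lambda_1(\alpha)$ does not exceed the top of the remaining spectrum of $T_\theta$. Since $\lambda(\alpha)\to\lambda(\theta)$, the length $\xi_y$ stays bounded. This completes the proof. ∎

We can now place the result in the context of breather-mode theory. The following discussion uses a Gaussian approximation and is not part of the theorem. Near filling, a meniscus of height $l$ is a strip of width $L=2l/\alpha$ with Neumann conditions at its edges [7]. The breather is its lowest transverse mode. Each higher mode $\cos(j\pi x/L)$, with $x$ measured from one edge, contributes $j\pi/2L$ to the free energy per unit length. After removing the parts that renormalise the surface and line tensions, the sum leaves the familiar term $-\pi/24L$ [16]. Equation (1) should therefore contain

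$$
\Delta V_W(l)=-\frac{\pi\alpha}{48\,l}.\tag{21}
$$

At large $l$ this attraction dominates the $l^{-3}$ entropic repulsion of the breather mode.

Potentials proportional to $1/l$ are exactly solvable, as shown for van der Waals forces in Ref. [4]. Restore $\Sigma$, adopt the operator ordering of Ref. [3], and write $P_W\propto l\,g(l)^2$. The eigenvalue problem at energy $E$ becomes

$$
-g''+\Big[\frac{4l^2}{\xi_\theta^4}-\frac{4\Sigma E}{\alpha}\,l-\frac{\pi\Sigma}{12}\Big]g=0,\qquad\xi_\theta=\Sigma^{-1/2}\big[(\theta/\alpha)^2-1\big]^{-1/4}.\tag{22}
$$

The solutions are the Hermite functions of Ref. [3] with their index raised by $\pi\Sigma\xi_\theta^2/48$. The critical and tricritical PDFs, and the RB exponents, are recovered only while this quantity is small.

At $\theta=\alpha$ there is a bound state even for the boundary condition $g(0)=0$, which otherwise gives critical filling. Its PDF and mean height are

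$$
P_W\propto l\,\mathrm{Ai}^2(l/l_*-a_1),\qquad l_*^2=\frac{12a_1}{\pi\Sigma},\qquad l_W=\tfrac45a_1l_*\approx5.6\,\Sigma^{-1/2},\tag{23}
$$

where $-a_1\approx-2.338$ is the first zero of the Airy function. Non-universal corrections may be significant at such heights. For $\Sigma\approx0.098$, as in the Ising simulations of Ref. [6], the estimate is about 18 lattice spacings. The half-height of the largest double wedge used there is about 30 spacings, which suggests that those data lie in the crossover region.

Equation (21) also indicates that the condition $p>2$ is optimal. A van der Waals tail $W=\sigma-A/l^2$ adds $2A/(\alpha l)$ to the wedge potential [4], which has the same range as the Casimir term. For such forces we expect critical filling to require $A>\pi\alpha^2/96$, rather than merely $A>0$.

In summary, we have proved that 3D wedge filling is first-order in the interfacial model (2), for short-ranged forces and for all $p>2$. No bounded short-ranged potential at the wedge bottom restores a critical or tricritical point, so the correspondence with 2D RB wetting can hold only as a crossover. The proof assumes a square-gradient Hamiltonian and an inert film outside the contact lines. We expect the same conclusion when that film has short-range correlated fluctuations, and for the Ising model above its roughening temperature, but we have not proved this. Simulations of wedges whose height greatly exceeds the estimate (23) would provide a direct test.
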